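\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LB}{B_\Lambda^{+}}
\newcommand{\AL}[1]{\mathcal{A}_\Lambda^{-#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cyclicity in Korenblum type spaces]{A short proof of the cyclicity theorem for Korenblum type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Korenblum and Hanine that a zero-free function is cyclic in $\AL{\infty}$ exactly when its premeasure has no $\Lambda$-singular part. Sufficiency comes from an explicit formula and Fatou's lemma, and necessity from the maximum principle. The proof works for every majorant $\Lambda$, so Hanine's two additional growth conditions are not needed.
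\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the open unit disk and $\TT$ for its boundary. If $X$ is a topological vector space of analytic functions on $\DD$, stable under multiplication by $z$, we denote by $[f]$ the closure in $X$ of the polynomial multiples of $f$, and call $f$ \emph{cyclic} when $[f]=X$. In the Bergman space, the cyclic singular inner functions are those whose measure vanishes on all Carleson sets. Necessity is due to Shapiro \cite{S2}, and sufficiency to Korenblum \cite{K3} and Roberts \cite{R}.

By a \emph{majorant} we mean a positive non-increasing function $\Lambda$ on $(0,1]$ such that
\begin{itemize}
\item $\Lambda(t)\to\infty$ as $t\to0$;
\item $t^\alpha\Lambda(t)$ is non-decreasing for some $\alpha\in(0,1)$;
\item $\Lambda(t^2)\le C\Lambda(t)$.
\end{itemize}
This includes all the majorants of \cite{H}, for instance $(\log(e/t))^p$ with $p>0$. Put $\kappa(t)=t\Lambda(t)$ and $\kappa(0)=0$. The function $\kappa$ is continuous and non-decreasing on $[0,1]$. Since $\Lambda$ is non-increasing, $\kappa$ is countably subadditive and $\kappa(t)\ge\kappa(1)t$. The second condition gives
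\begin{equation}\label{dini}
\sum_{j\ge0}\kappa(2^{-j}t)\le C\kappa(t),\qquad \int_0^t\Lambda(s)\,ds\le C\kappa(t).
\end{equation}

For $c>0$, let $\AL{c}$ be the Banach space of analytic functions on $\DD$ with
$$
\|f\|_c=\sup_{z\in\DD}|f(z)|e^{-c\Lambda(1-|z|)}<\infty .
$$
The Korenblum type space $\AL{\infty}=\bigcup_{c>0}\AL{c}$ carries the locally convex inductive limit topology. Thus a seminorm on it is continuous if and only if it is bounded on the unit ball of each $\AL{c}$.

For $\Lambda(t)=\log(e/t)$, Korenblum \cite{K1,K2} represented the zero-free functions of this space by premeasures, and showed that such a function is cyclic precisely when the singular part of its premeasure vanishes; see also \cite[Chapter~7]{HKZ}. Hanine \cite[Theorems 4.1, 4.5 and 4.7]{H} proved the sufficiency of this condition for general majorants. He proved its necessity under either of two hypotheses: (C1), that $\exp(c\Lambda(1/x))$ is eventually concave for every $c>0$, or (C2), that $\Lambda(t)/\log(1/t)\to\infty$. This settled a conjecture of Deninger \cite[Conjecture~42]{D}. We prove the characterization for all majorants (Theorem~\ref{main}).

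In \cite{K2,HKZ,H}, sufficiency rests on an approximation theorem for premeasures. Its proof combines linear programming, a selection theorem for premeasures, a compactness lemma for sets of bounded entropy, and an iterative argument by contradiction. Linear programming is also the tool in the recent work \cite{M}. For functions of bounded characteristic there is another route, through the Roberts decomposition of a finite measure, either with the corona theorem \cite{R,L} or without it \cite{BLM}. As far as I know, that route has not been extended to premeasures.

We keep Korenblum's system of inequalities and his idea of passing to a limit of sets of bounded entropy. However, we solve the system by a formula, the usual shortest path solution of a system of difference inequalities (cf.\ \cite{B}). The new point is to arrange that all the costs are non-negative. Fatou's lemma then identifies the limit in one step, and no iteration is required.

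For necessity, Hanine constructs annihilating functionals from two theorems on outer functions smooth up to the boundary, due to Shirokov \cite{Sh} and to Bourhim, El-Fallah and Kellay \cite{BFK}. We apply the maximum principle in a star-shaped domain instead. Such domains were used for functions of bounded characteristic by Berman, Brown and Cohn \cite{BBC} and by Limani \cite{L}, through embeddings into Hardy spaces of the domain. Here no conformal map or harmonic measure of the domain is needed.

Section~2 contains the approximation theorem. Section~3 treats Poisson integrals of premeasures. The representation theorem proved there serves only to show that every zero-free function has a premeasure. The cyclicity theorem is proved in Section~4. No result from the papers cited above is used in the proofs.

We identify $\TT$ with $\R/\ZZ$ through $x\mapsto e^{2\pi ix}$, and measure lengths and distances on $\TT$ accordingly. Lebesgue measure is $m$, and for an arc $I$ we write $|I|=m(I)$ and $\kappa(I)=\kappa(|I|)$. The letter $C$ denotes constants that may change from line to line.

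\section{$\Lambda$-bounded premeasures}

Arcs may be open, closed or half-open. Points, $\emptyset$ and $\TT$ count as arcs.

\begin{defi}
A \emph{premeasure} is a finitely additive real function $\mu$ on the arcs such that $\mu(\TT)=0$ and $\mu(I_n)\to0$ whenever the arcs $I_n$ decrease to $\emptyset$. It is \emph{$\Lambda$-bounded}, written $\mu\in\LB$, if there is $C\ge0$ with $\mu(I)\le C\kappa(I)$ for all arcs $I$. The least such $C$ is denoted by $\|\mu\|$.
\end{defi}

The distribution function $\widehat\mu(x)=\mu([0,x))$, $0\le x\le1$, is left continuous and has a jump $\mu(\{x\})$ to the right of $x$. Conversely, a continuous real function on $[0,1]$ that vanishes at $0$ and $1$ is the distribution function of a premeasure without atoms.

A non-empty closed set $F\subset\TT$ with complementary arcs $J_k$ is a \emph{$\Lambda$-Carleson set} if $m(F)=0$ and $\sum_k\kappa(J_k)<\infty$. The \emph{$\Lambda$-singular part} of $\mu\in\LB$ is given on such sets by
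$$
\mu_s(F)=-\sum_k\mu(J_k),
$$
and $\mu_s\equiv0$ means that $\mu_s(F)=0$ for all of them. The proof of the next lemma shows that the series converges absolutely. The fact that $\mu_s$ defines a non-positive measure on $F$ goes back to \cite{K1}.

\begin{lem}\label{sing}
Let $\mu\in\LB$ with $\|\mu\|\le1$, let $F$ be a $\Lambda$-Carleson set, and put $d(x)=\dist(x,F)$. Then $\Lambda(d)\in L^1(\TT)$, and there is a finite positive measure $\nu$ on $F$, of total mass $-\mu_s(F)$, such that for all arcs $I$
\begin{equation}\label{remove}
\mu(I)+\nu(I)\le\kappa(I)+\int_I\Lambda(d)\,dm .
\end{equation}
\end{lem}

\begin{proof}
Integrability follows from \eqref{dini}. If the closure of an arc $L$ meets $F$, then $d\le|L|$ on $L$, so that
\begin{equation}\label{touch}
\mu(L)\le\kappa(L)\le\int_L\Lambda(d)\,dm .
\end{equation}
Given an arc $I$, let $L_1,L_2,\dots$ be the components of $I\setminus F$ and set
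$$
\nu(I)=\sum_k\mu(L_k)-\mu(I).
$$
If $I$ misses $F$, then $\nu(I)=0$ and \eqref{remove} is clear. If $I$ meets $F$, then \eqref{touch} applies to each $L_k$, and also to each of the finitely many components of $R_N=I\setminus(L_1\cup\dots\cup L_N)$. Therefore
$$
\sum_k\max\{\mu(L_k),0\}\le\int_I\Lambda(d)\,dm,\qquad
\mu(I)-\sum_{k\le N}\mu(L_k)\le\int_{R_N}\Lambda(d)\,dm\longrightarrow0 .
$$
So the series converges absolutely, and $0\le\nu(I)\le\int_I\Lambda(d)\,dm-\mu(I)$. This gives \eqref{remove}, and shows that $\nu(I_n)\to0$ when $I_n$ decreases to $\emptyset$. Also, $\nu$ is finitely additive because $\mu$ is. Hence $\nu$ agrees on arcs with the Stieltjes measure of the non-decreasing function $\nu([0,x))$. This measure vanishes off $F$, and $\nu(\TT)=-\mu_s(F)$.
\end{proof}

\begin{defi}\label{ac}
A premeasure $\mu\in\LB$ is \emph{$\Lambda$-absolutely continuous} if there are $\mu_n\in\LB$ with
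$$
\sup_n\|\mu+\mu_n\|<\infty\qquad\text{and}\qquad\sup_I|(\mu+\mu_n)(I)|\to0 .
$$
\end{defi}

In \cite[Definition 2.7]{H} the uniform bound is printed for $\mu_n$, which would force $-\mu\in\LB$. The bound proved and used there is the one above.

\begin{theo}\label{approx}
If $\mu\in\LB$ and $\mu_s\equiv0$, then $\mu$ is $\Lambda$-absolutely continuous.
\end{theo}

\begin{proof}
We may assume that $\|\mu\|\le1$. Points are $\Lambda$-Carleson sets, so $\mu(\{x\})=\mu_s(\{x\})=0$ and $\widehat\mu$ is continuous. For $n\ge1$, define the \emph{cost} of an interval $I\subset[0,1)$ by
$$
c_n(I)=\min\{n\kappa(I),\ 2\kappa(I)-\mu(I)\}\ \ge\ \kappa(I).
$$
Let $D_n(x)$ be the infimum of the total costs of the finite partitions of $[0,x)$:
$$
D_n(x)=\inf\Big\{\sum_{j=1}^Nc_n([x_{j-1},x_j)) : 0=x_0<\dots<x_N=x\Big\},\qquad D_n(0)=0 .
$$
Clearly $0\le D_n\le D_{n+1}\le D$, where $D=2\kappa-\widehat\mu$. For $0\le a<b\le1$ we have
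\begin{equation}\label{incr}
-\kappa(b-a)\le D_n(b)-D_n(a)\le c_n([a,b)).
\end{equation}
To get the upper bound, append $[a,b)$ to a partition of $[0,a)$. To get the lower bound, cut a partition of $[0,b)$ at $a$. The discarded intervals have non-negative cost, and shortening $[s,t)$ to $[s,a)$ raises its cost by at most $\max\{\mu([a,t)),0\}\le\kappa(b-a)$. In particular, $D_n$ is continuous.

\smallskip
\emph{We claim that $D_n(x)\to D(x)$ for every $x\in(0,1]$.} Let $K=\lim_nD_n(x)\le D(x)$, and choose partitions of $[0,x)$ whose total $c_n$-cost is at most $K+1/n$. List the intervals of the $n$th partition by decreasing length as $I_{n,1},I_{n,2},\dots$, and continue the list with empty intervals $[0,0)$. Along a diagonal subsequence, the endpoints of $I_{n,k}$ converge for every $k$. Let $J_k$ be the open interval, possibly empty, between their limits. The $J_k$ are disjoint subintervals of $(0,x)$. Since $|I_{n,k}|\le1/k$,
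$$
\sum_{k>N}|I_{n,k}|\le\frac1{\Lambda(1/N)}\sum_k\kappa(I_{n,k})\le\frac{K+1}{\Lambda(1/N)} .
$$
The right side tends to $0$ as $N\to\infty$, and hence $\sum_k|J_k|=x$.

If $J_k\ne\emptyset$, then $n\kappa(I_{n,k})\to\infty$, so $c_n(I_{n,k})\to2\kappa(J_k)-\mu(J_k)$. All costs are non-negative, and Fatou's lemma gives
\begin{equation}\label{fatou}
\sum_k\big(2\kappa(J_k)-\mu(J_k)\big)\le K .
\end{equation}
In particular $\sum_k\kappa(J_k)\le K$. Thus the complement $F$ of $(x,1)\cup\bigcup_kJ_k$ in $\TT$ is a $\Lambda$-Carleson set, and the equality $\mu_s(F)=0$ says that $\sum_k\mu(J_k)=\widehat\mu(x)$. By subadditivity, $\sum_k\kappa(J_k)\ge\kappa(x)$. So \eqref{fatou} yields $D(x)\le K$, and the claim follows.

\smallskip
By Dini's theorem, $D_n\to D$ uniformly. Put $\varepsilon_n=2\kappa(1)-D_n(1)\in[0,2\kappa(1)]$, so that $\varepsilon_n\to0$, and define a premeasure $\mu_n$ by
$$
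\widehat\mu_n(x)=D_n(x)-2\kappa(x)+\varepsilon_nx .
$$
Then $\widehat\mu+\widehat\mu_n=D_n-D+\varepsilon_nx\to0$ uniformly. For $I=[a,b)\subset[0,1)$, \eqref{incr} and the monotonicity of $\kappa$ give $\mu_n(I)\le c_n(I)+\varepsilon_n|I|\le c_n(I)+2\kappa(I)$. Hence
$$
\mu_n(I)\le(n+2)\kappa(I),\qquad(\mu+\mu_n)(I)\le4\kappa(I).
$$
Up to endpoints, every arc is a union of at most two such intervals. So $\mu_n\in\LB$, $\|\mu+\mu_n\|\le8$, and $\sup_I|(\mu+\mu_n)(I)|\to0$.
\end{proof}

\section{Harmonic functions of restricted growth}

A function $\phi\in C^1(\TT)$ is integrated against a premeasure by the rule
$$
\int\phi\,d\mu=-\int_0^1\phi'(x)\widehat\mu(x)\,dx .
$$
We write $P_z(x)=(1-|z|^2)/|e^{2\pi ix}-z|^2$ and $P[\sigma](z)=\int P_z\,d\sigma$.

\begin{proposition}\label{poisson}
Let $\sigma$ be the sum of a premeasure and a finite real measure. If $\sigma(I)\le\kappa(I)$ for all arcs $I$, then $P[\sigma](z)\le3\Lambda(1-|z|)$ in $\DD$.
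\end{proposition}

\begin{proof}
Let $z=re^{2\pi ix}$ and $s=1-r$. The function $p(t)=P_z(x+t)$ is even and non-increasing on $[0,1/2]$, so
$$
P[\sigma](z)=p(1/2)\,\sigma(\TT)+\int_0^{1/2}|p'(t)|\,\sigma([x-t,x+t))\,dt .
$$
This is the definition for premeasures, and Fubini's theorem for measures. Considering $|I|\le s$ and $|I|\ge s$ separately, we see that $\kappa(I)\le\Lambda(s)(|I|+s)$. Thus $\sigma\le\Lambda(s)(m+s\delta_x)$ on all the arcs in the formula, where $\delta_x$ is the unit mass at $x$. It follows that
\[
P[\sigma](z)\le\Lambda(s)P[m+s\delta_x](z)=(2+r)\Lambda(s).\qedhere
\]
\end{proof}

The converse is stated in \cite{K4} and proved in \cite[Theorem 3.3]{H}. As in the latter proof, we compare $h$ with its values further inside the disk, but we use a partition of unity in place of a curve.

\begin{theo}\label{repr}
Let $h$ be real and harmonic in $\DD$, with $h(0)=0$ and $h(z)\le C\Lambda(1-|z|)$. Then $h=P[\mu]$ for some $\mu\in\LB$.
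\end{theo}

\begin{proof}
Write $h_r(x)=h(re^{2\pi ix})=\sum_{n\ne0}a_nr^{|n|}e^{2\pi inx}$. Since $h_r$ has mean zero,
$$
|a_n|r^{|n|}\le\int|h_r|\,dm=2\int h_r^+\,dm\le C\Lambda(1-r)\le\frac{C}{1-r}.
$$
Taking $r=1-1/(2|n|)$ gives $|a_n|\le C|n|$.

Let $I=(a,b)$ be an arc and $\ell_j=2^{-j}|I|$. Fix a smooth non-decreasing $\chi$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $\psi_j(x)=\chi((x-a)/\ell_j)\chi((b-x)/\ell_j)$ on $I$, and $\psi_j=0$ elsewhere. The functions $\phi_j=\psi_{j+1}-\psi_j$, $j\ge0$, are non-negative and sum to $1_I$. Each $\phi_j$ is supported in a set of measure at most $2\ell_j$, and $|\phi_j^{(4)}|\le C\ell_j^{-4}$. So its $n$th Fourier coefficient has modulus at most $C\ell_j^{-3}n^{-4}$. With $\rho=1-\ell_j^4$ we have $1-\rho^{|n|}\le|n|\ell_j^4$, whence
\begin{align*}
\int\phi_jh_r\,dm&=\int\phi_jh_{\rho r}\,dm+\int\phi_j(h_r-h_{\rho r})\,dm\\
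&\le C\ell_j\Lambda(\ell_j^4)+C\ell_j\sum_{n\ne0}n^{-2}\le C\kappa(\ell_j).
\end{align*}
Summing over $j$ and using \eqref{dini}, we see that the periodic functions $G_r(x)=\int_0^xh_r\,dm$ satisfy
\begin{equation}\label{onesided}
G_r(y)-G_r(x)\le C\kappa(y-x),\qquad0\le y-x\le1,
\end{equation}
with $C$ independent of $r$. In particular, they are uniformly bounded.

Choose $r_n\to1$ so that $G_{r_n}$ converges at all rational points, and let $G=\limsup_nG_{r_n}$. This function also satisfies \eqref{onesided}. Letting first $y$ and then $x$ tend to a given point from the left (in the opposite order from the right), we see that $G$ has one-sided limits everywhere. Hence it is continuous off a countable set. For rational $y\in(x,x+1)$ we have $\liminf_nG_{r_n}(x)\ge G(y)-C\kappa(y-x)$, so $G_{r_n}\to G$ at every point of continuity. The formulas
$$
\mu([a,b))=G(b-)-G(a-),\qquad\mu(\{a\})=G(a+)-G(a-)
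$$
define a premeasure, which is $\Lambda$-bounded by \eqref{onesided}. Finally, by bounded convergence,
\[
h(r_nz)=-\int_0^1P_z'\,G_{r_n}\,dx\longrightarrow-\int_0^1P_z'\,G\,dx=P[\mu](z).\qedhere
\]
\end{proof}

\section{Cyclic vectors}

For $\mu\in\LB$ put
$$
f_\mu(z)=\exp\int\frac{e^{2\pi ix}+z}{e^{2\pi ix}-z}\,d\mu(x).
$$
By Proposition~\ref{poisson},
\begin{equation}\label{growth}
\log|f_\mu(z)|=P[\mu](z)\le3\|\mu\|\Lambda(1-|z|),
\end{equation}
so $f_\mu\in\AL{\infty}$. By Theorem~\ref{repr}, every zero-free $f\in\AL{\infty}$ with $f(0)=1$ has this form. Point evaluations are continuous, so a function with a zero is never cyclic. The following theorem therefore describes all cyclic vectors.

\begin{theo}\label{main}
Let $\Lambda$ be any majorant and let $\mu\in\LB$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu_s\equiv0$;
\item[(b)] $\mu$ is $\Lambda$-absolutely continuous;
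\item[(c)] $f_\mu$ is cyclic in $\AL{\infty}$.
\end{enumerate}
\end{theo}

The implication (a)$\Rightarrow$(b) is Theorem~\ref{approx}. We prove the other two below, writing $f=f_\mu$.

\subsection{Proof that (b) implies (c)}
This step is Korenblum's. Since $\Lambda(t)\to\infty$ as $t\to0$, a bounded sequence in $\AL{c}$ that converges locally uniformly converges in $\AL{(c+1)}$. The Fej\'er means of a function $g\in\AL{c}$ are polynomials of norm at most $\|g\|_c$, and they tend to $g$ locally uniformly. It follows that $fg\in[f]$ for all $g\in\AL{\infty}$.

Let $\mu_n$ be as in Definition~\ref{ac}. The functions $ff_{\mu_n}=f_{\mu+\mu_n}$ are bounded in a single space $\AL{c}$ by \eqref{growth}. They tend to $1$ locally uniformly, because $\widehat\mu+\widehat\mu_n\to0$ uniformly. Thus every $g\in\AL{\infty}$ is the limit of the elements $ff_{\mu_n}g$ of $[f]$.\qed

\subsection{Proof that (c) implies (a)}
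Multiplying $\Lambda$ by a constant changes neither the space nor the $\Lambda$-Carleson sets, so we may assume that $\|\mu\|\le1$. Fix a $\Lambda$-Carleson set $F$, and let $d$ and $\nu$ be as in Lemma~\ref{sing}. We must show that $\nu=0$.

Choose $t_j>0$ with $\int_{\{d<t_j\}}\Lambda(d)\,dm\le2^{-j}$, and put
$$
w=\Lambda(d)\Big(1+\sum_{j\ge1}1_{\{d<t_j\}}\Big),\qquad U=P[w\,dm],\qquad V=P[\nu].
$$
Then $w\in L^1(\TT)$, $w\ge\Lambda(d)$, and $w/\Lambda(d)\to\infty$ as $d\to0$. By \eqref{remove}, Proposition~\ref{poisson} applies to $\mu+\nu-w\,dm$ and gives
\begin{equation}\label{factor}
\log|f(z)|+V(z)\le U(z)+3\Lambda(1-|z|),\qquad z\in\DD .
\end{equation}

Consider the domain
$$
\Omega=\{re^{2\pi ix}\in\DD : d(x)^2<1-r\},
$$
which contains the disk $|z|<3/4$, and let $\Omega^*=\overline\Omega\cap\DD$. We need two estimates:
\begin{gather}
V\le\nu(\TT)\quad\text{on }\DD\setminus\Omega,\label{outside}\\
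U(z)/\Lambda(1-|z|)\to\infty\quad\text{as }|z|\to1,\ z\in\Omega^*.\label{inside}
\end{gather}
Write $z=re^{2\pi ix}$ and $s=1-r$. If $z\notin\Omega$ and $y\in F$, then
$$
|e^{2\pi iy}-z|^2\ge4r\sin^2\pi(x-y)\ge12\,d(x)^2\ge12s,
$$
so $P_z(y)\le1$. This proves \eqref{outside}. Now let $z\in\Omega^*$ and $s\le1/16$. On the arc $|y-x|\le s$ we have $P_z(y)\ge1/(Cs)$ and $d(y)\le\sqrt s+s\le s^{1/4}$, and therefore $\Lambda(d(y))\ge\Lambda(s^{1/4})\ge\Lambda(s)/C$. The infimum of $w/\Lambda(d)$ over this arc tends to infinity as $s\to0$, uniformly in $x$. This proves \eqref{inside}.

By \eqref{inside}, the seminorm
$$
q(g)=\sup_{\Omega^*}|g|e^{-2U}
$$
is bounded on the unit ball of every $\AL{c}$, so it is continuous on $\AL{\infty}$. Let $g$ be a polynomial multiple of $f$. The function $|g|e^{V-2U}$ is the modulus of an analytic function in $\DD$. By \eqref{factor} and \eqref{inside}, it tends to $0$ as $|z|\to1$ in $\Omega$. By \eqref{outside}, it is at most $e^{\nu(\TT)}q(g)$ on $\partial\Omega\cap\DD$. The maximum principle gives
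$$
|g(z)|e^{V(z)-2U(z)}\le e^{\nu(\TT)}q(g),\qquad z\in\Omega .
$$
For fixed $z$, both sides are continuous in $g$, so this inequality holds for all $g\in[f]$.

Since $f$ is cyclic, we may take $g=1$. As $q(1)\le1$, we obtain $V\le2U+\nu(\TT)$ in $\Omega$, and by \eqref{outside} in all of $\DD$. A measure with non-negative Poisson integral is non-negative, so
$$
\nu\le(2w+\nu(\TT))\,dm .
$$
But $\nu$ is carried by the Lebesgue null set $F$. Hence $\nu=0$ and $\mu_s(F)=0$.\qed

\begin{remark}
The theorem remains true if cyclicity is taken to mean that $p_nf\to1$ in a single space $\AL{c}$ for some polynomials $p_n$. This property implies (c). It follows from (b) by Shapiro's device of fractional powers \cite{S1} (see also \cite{BK}), as we now check.

Choose $c$ with $\|f\|_c\le1$ and $\|ff_{\mu_n}\|_c\le1$ for all $n$, and let $E$ be the closure in $\AL{(c+2)}$ of the polynomial multiples of $f$. Fix $n$ and an integer $N>3\|\mu_n\|$, and put $g=f_{\mu_n/N}$. Then $\|g\|_1\le1$. Also $\|fg^k\|_c\le1$ for $0\le k\le N$, because $|fg^k|=|f|^{1-k/N}|ff_{\mu_n}|^{k/N}$. If $k<N$ and $fg^k\in E$, then multiplying by the Fej\'er means of $g$ shows that $fg^{k+1}\in E$. Thus $ff_{\mu_n}\in E$, and letting $n\to\infty$ gives $1\in E$.
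\end{remark}

\end{document}
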